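\documentclass{amsart}
\usepackage{enumitem,amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{defi}[lemma]{\bf Definition}
\newtheorem{thm}[lemma]{\bf Theorem}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{cor}[lemma]{\bf Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KTS}{KTS}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{The groups acting regularly on Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{2mm}

\begin{abstract}
A Kirkman triple system is regular under a group $G$ if $G$ preserves its resolution and is sharply transitive on its points. We prove that a sufficiently large group of order $v\equiv 3 \pmod 6$ has such an action if and only if it is not cyclic of order $3q$ with $q\equiv 5\pmod 6$ a prime power. This determines, up to finitely many values, the orders of cyclic, of regular and of point-transitive Kirkman triple systems. We also characterize the large groups acting regularly on a resolvable Steiner system $S(2,k,v)$ for every odd prime $k$, and the large cyclic groups doing so for every $k\geqslant 3$.
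\end{abstract}

\maketitle

\section{Introduction}

A Steiner system $S(2,k,v)$ consists of $v$ points and a family of $k$-sets of points, the blocks, which cover every pair of points once. It is resolvable if it comes with a resolution, that is, a division of the blocks into parallel classes, each covering every point once. For $k=3$ this is a Kirkman triple system $\KTS(v)$. A resolvable $S(2,k,v)$ has $(v-1)/(k-1)$ parallel classes and satisfies $v\equiv k \pmod{k(k-1)}$. Ray-Chaudhuri and Wilson showed that this congruence suffices for existence when $k=3$ \cite{RW1}, and for any $k$ when $v$ is large \cite{RW2}. We always require automorphisms to preserve the resolution. A system is regular under $G$ if $G$ is a group of automorphisms which is sharply transitive on the points, and it is cyclic if it is regular under a cyclic group.

Peltesohn \cite{Pel} proved in 1939 that a cyclic $S(2,3,v)$ exists for all $v\equiv 1,3\pmod 6$ other than $9$. No counterpart has been known for Kirkman triple systems. Affine geometries give regular examples of order $3^n$. Genma, Mishima and Jimbo \cite{GMJ} constructed a cyclic $\KTS(v)$ when all prime factors of $v/3$ are $1$ modulo $6$. Meszka and Rosa \cite{MR} showed that there is no cyclic $\KTS(v)$ when $v/3$ is a prime power congruent to $5$ modulo $6$, and they settled the small orders. For constructions with larger blocks see \cite{GMJ,LM}.

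Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite[Section 2]{SMG} describe the existence problem for regular Kirkman triple systems as ``almost completely open''. They obtained highly symmetric systems for whole congruence classes of orders by letting the group fix three points. The groups which can occur in that setting were classified by Gao and Garonzi \cite{GG}; see also \cite{GZ}. Here we treat the original problem, with no fixed points, and we decide which large groups do occur.

\begin{thm}\label{kts}
There is a constant $v_0$ such that the following holds for every group $G$ of order $v\geqslant v_0$ with $v\equiv 3\pmod 6$. There exists a $\KTS(v)$ which is regular under $G$ if and only if $G$ is not a cyclic group of order $3q$ with $q\equiv 5\pmod 6$ a prime power.
\end{thm}

\begin{cor}\label{spectrum}
Let $v\equiv 3\pmod 6$ be sufficiently large.
\begin{enumerate}
\item A cyclic $\KTS(v)$ exists if and only if $v/3$ is not a prime power congruent to $5$ modulo $6$.
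\item If $v/3$ is not a prime congruent to $5$ modulo $6$, then a regular $\KTS(v)$ exists. Otherwise no $\KTS(v)$ has a point-transitive automorphism group.
\end{enumerate}
\end{cor}

Theorem \ref{kts} is the case $k=3$ of our Main Theorem, which uses the following notion.

\begin{defi}[Admissible subgroup]
Given $k$, a subgroup $H$ of a finite group $G$ is admissible if $|H|\geqslant k$ and $|G:H|\equiv 0$ or $1\pmod k$.
\end{defi}

\begin{thm}[Main Theorem]\label{main}
For every $k\geqslant 3$ there is a constant $v_0(k)$ with the following property. Let $G$ be a group of order $v\geqslant v_0(k)$ with $v\equiv k\pmod{k(k-1)}$, and assume that $k$ is prime or that $G$ is cyclic. There exists a resolvable $S(2,k,v)$ which is regular under $G$ if and only if neither of the following holds.
\begin{enumerate}
\item $G$ has a unique subgroup $T$ of order $k$, and some element of $G\setminus T$ lies in every admissible subgroup.
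\item $k\equiv 2\pmod 4$, $v/k\equiv 0$ or $3\pmod 4$, and $v$ has no divisor $m>1$ with $m\equiv 1\pmod k$.
\end{enumerate}
\end{thm}

For example, for large $v\equiv 4\pmod{12}$ there is a cyclic resolvable $S(2,4,v)$ unless $v$ is $4q$ or $8q$ with $q\equiv 3\pmod 4$ a prime power. If one formally puts $k=2$, item (2) gives the orders $2^t\geqslant 8$. These are the exceptions in the theorem of Hartman and Rosa \cite{HR} on cyclic one-factorizations. Our proof is probabilistic. We do not compute $v_0(k)$, and the orders below it are not settled.

Chee \cite{Chee} recently obtained asymptotically optimal packings with a prescribed semiregular group from matchings in hypergraphs of orbits. We need exact designs and resolutions, so we use absorption, which M\"uyesser and Pokrovskiy \cite{MP} applied to matching problems in arbitrary finite groups. In the $3$-pyramidal setting there are just two orbits of parallel classes. A regular group may need unboundedly many, of very different lengths, and they have to be chosen according to its subgroup structure.

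Section \ref{prelim} translates the problem into group-theoretic terms and shows that items (1) and (2) are obstructions. Section \ref{matching} contains a criterion for a hypergraph to have a perfect matching. In Section \ref{realization} we use it to build a design from a suitable list of stabilizers of parallel classes. In Section \ref{proofmain} we find such lists and deduce the results above.

\section{Preliminary results}\label{prelim}

From now on $k\geqslant 3$ is fixed, $G$ is a group of order $v\equiv k\pmod{k(k-1)}$, and either $k$ is prime or $G$ is cyclic. Since $v\equiv k\pmod 2$, either $v$ is odd, or $k$ is even and $G$ is cyclic. Note that $(v-1)/(k-1)\equiv 1\pmod k$.

An element of $G$ is \emph{even} if it is a square and \emph{odd} otherwise. If $v$ is odd, every element has one square root. If $v$ is even, every even element has two. In that case each coset of a subgroup of even index has a well-defined parity, while half the elements of each coset of a subgroup of odd index are odd.

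The \emph{differences} of a set $B\subseteq G$ are the elements $xy^{-1}$ with $x,y\in B$ distinct. We call $[d]=\{d,d^{-1}\}$ a \emph{pair}, and give it the parity of $d$. For $H\leqslant G$, let $\pi_H(d)$ be the proportion of $x\in G$ such that $dxH=xH$, that is, $x^{-1}dx\in H$. Then $\pi_H(d)=\pi_H(d^{-1})$ and
\begin{equation}\label{sumpi}
\sum_{d\in G}\pi_H(d)=|H|.
\end{equation}

\begin{defi}[Plan]
A partial plan consists of a list $H_1,\ldots,H_r$ of subgroups of $G$, with repetitions allowed, and a set $\cT$ of subgroups of order $k$ with pairwise trivial intersections. Each $T\in\cT$ is placed at one entry $i$ of the list, on a coset $gH_i$ such that $g^{-1}Tg\leqslant H_i$. Subgroups placed at the same entry occupy different cosets. We require the set $X_i$ of unoccupied left cosets at entry $i$ to have size divisible by $k$. Put $m_i=|G:H_i|$. The partial plan is a plan if $\sum_i m_i=(v-1)/(k-1)$.
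\end{defi}

An entry is \emph{free} if nothing is placed at it. Let $D$ be the set of nontrivial elements lying in no member of $\cT$. In a plan $\cT$ is nonempty, because $\sum m_i\equiv 1\pmod k$. Hence $D$ contains no involution. Moreover
\begin{equation}\label{count}
|D|=v-1-(k-1)|\cT|=(k-1)\sum_i|X_i|.
\end{equation}
An \emph{$i$-block} is a $k$-set which meets $k$ different members of $X_i$ and whose differences are $k(k-1)$ distinct elements of $D$. A \emph{realization} of the plan is a choice of families $\cF_i$ of $i$-blocks such that each member of $X_i$ meets exactly one block of $\cF_i$, and each element of $D$ occurs exactly once as a difference of the chosen blocks. The next lemma is a form of the classical difference method; compare \cite{GMJ,LM,SMG}.

\begin{lemma}\label{plans}
\begin{enumerate}[label=(\roman*)]
\item If some plan has a realization, then there is a resolvable $S(2,k,v)$ which is regular under $G$.
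\item Suppose that $G$ has a unique subgroup $T$ of order $k$. If such a design exists, then some plan with $\cT=\{T\}$ and all $H_i$ admissible has a realization.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify the points with $G$, acting by right multiplication.

(i) The right translates of the members of $\cT$ and of the $\cF_i$ form an $S(2,k,v)$. Let $\cP_i$ consist of the sets $Bh$ and $Tgh$, where $h\in H_i$, $B\in\cF_i$, and $T$ is placed at entry $i$ on $gH_i$. The sets $Bh$ partition the union of the $k$ cosets met by $B$, and the sets $Tgh=g(g^{-1}Tg)h$ partition $gH_i$. So $\cP_i$ is an $H_i$-invariant parallel class. Translating each $\cP_i$ by a right transversal of $H_i$ gives $(v-1)/(k-1)$ parallel classes which together contain every block. By counting, they form a resolution, and it is $G$-invariant.

(ii) Let $B$ be a block with stabilizer $E\neq 1$, so that $B$ is a union of left cosets of $E$. If $k$ is prime, it is a single coset. If $G$ is cyclic and $x,y\in B$, then $B$ and $Bx^{-1}y$ both contain $yE$, so they are equal and again $B$ is a single coset. Thus $E=T$, and such blocks form at most one orbit.

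Choose a class $\cP_i$, with stabilizer $H_i$, in each orbit of parallel classes. Then $\sum m_i=(v-1)/(k-1)$, so $|H_i|\geqslant k$. Since a block lies in only one class, each $G$-orbit of blocks meets just one $\cP_i$, and it does so in a single $H_i$-orbit. This $H_i$-orbit covers $k$ left cosets of $H_i$ if its blocks have trivial stabilizer. Otherwise $T\leqslant H_i$ and it covers one coset. The latter case does occur, as $\sum m_i\equiv 1\pmod k$. We obtain a plan in which all $m_i\equiv 0,1\pmod k$, and representatives of the other block orbits realize it.
\end{proof}

If $v$ is even, define the \emph{defect} of a plan to be
$$\varepsilon=\#\{\text{odd pairs in }D\}+\sum_{m_i\text{ even}}\#\{\text{odd cosets in }X_i\}\pmod 2.$$

\begin{lemma}\label{defect}
Assume that $v$ is even.
\begin{enumerate}[label=(\roman*)]
\item Let $B$ be an $i$-block with $j$ odd elements. Deleting its cosets from $X_i$ and its differences from $D$ preserves $\varepsilon$ if $m_i$ is even, and changes $\varepsilon$ by $j$ if $m_i$ is odd.
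\item If the subgroup of order $k$ is placed at a copy of $G$, then $\varepsilon\neq 0$ if and only if $k\equiv 2\pmod 4$ and $v/k\equiv 0,3\pmod 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences of $B$ form $j(k-j)\equiv j\pmod 2$ odd pairs, which gives (i). For (ii) put $u=v/k$. The set $D$ contains $\frac k2\lfloor u/2\rfloor$ odd pairs. All the other entries are free and have even index, so they contribute $\frac12\cdot\frac{v-k}{k-1}\equiv\frac k2(u-1)$ odd cosets. Finally, $\lfloor u/2\rfloor+u-1$ is odd exactly when $u\equiv 0,3\pmod 4$.
\end{proof}

\begin{lemma}\label{necessity}
If item (1) or (2) of Theorem \ref{main} holds, then no resolvable $S(2,k,v)$ is regular under $G$.
\end{lemma}

\begin{proof}
Otherwise take a plan and a realization as in Lemma \ref{plans}(ii). Conjugates of admissible subgroups are admissible, so an element $d$ as in item (1) satisfies $dxH_i=xH_i$ for all $x$ and $i$. It is therefore not a difference of any $i$-block, although $d\in D$. In item (2), $T$ must be placed at a copy of $G$, and all other $m_i$ are even. Deleting all the blocks shows that $\varepsilon=0$, contrary to Lemma \ref{defect}(ii).
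\end{proof}

For the converse we argue with a sequence of groups whose orders $v$ tend to infinity. Asymptotic notation refers to this sequence and is uniform in all other choices, such as entries, vertices and group elements. We pass to subsequences freely. Thus we may assume that a given parameter is bounded or tends to infinity, and that a quantity which is $O(v)$ is $o(v)$ or $\Theta(v)$.

\begin{lemma}\label{fresh}
Let $B,E\subseteq G$ with $|B|=O(1)$. For all but $O(|E|+1)$ elements $x\in G$, the $2|B|$ elements $xy^{-1},yx^{-1}$ with $y\in B$ are distinct and lie outside $E$.
\end{lemma}

\begin{proof}
Avoiding $E$ excludes at most $2|B||E|$ elements. The only possible coincidences are $xy^{-1}=y'x^{-1}$ with $y,y'\in B$. This equation says that $(xy^{-1})^2=y'y^{-1}$, so it has at most two solutions.
\end{proof}

Besides standard results on finite groups, including the Feit--Thompson theorem, and the inequalities of Chernoff and McDiarmid, we use four results from the literature. The first is a special case of \cite[Theorem 1.2]{EGJ}.

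\begin{thm}[Ehard, Glock, Joos]\label{nibble}
Fix $R\geqslant 2$ and let $\Delta\to\infty$. Consider an $R$-uniform hypergraph with $\Delta^{O(1)}$ edges, in which every vertex lies in at most $\Delta$ edges and any two vertices lie together in at most $\Delta^{1/2}$ edges. Given $\Delta^{O(1)}$ sets of edges $E$, each of size at least $\Delta^{3/2}$, there is a matching containing $(1+o(1))|E|/\Delta$ edges of each $E$.
\end{thm}

\begin{thm}[Montgomery \cite{Mon}]\label{template}
For every large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$, where $|X|=3h$ and $Y,Z$ are disjoint of size $2h$, such that $X$ can be perfectly matched with $Y\cup Z'$ for every $Z'\subseteq Z$ of size $h$.
\end{thm}

\begin{thm}[Hajnal, Szemer\'edi \cite{HS}]\label{equitable}
The vertices of a graph of order $ka$ and maximum degree less than $a$ can be partitioned into independent sets of size $k$.
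\end{thm}

\begin{thm}[Laffey \cite{Laf}; see also {\cite[Section 3]{GK}}]\label{laffey}
Let $p$ be an odd prime. A finite $p$-group with an elementary abelian section of order $p^c>1$ has a subgroup of exponent $p$ and order at least $p^c$.
\end{thm}

\section{Existence of perfect matchings}\label{matching}

Consider a hypergraph on a set $V$ of size $O(v)$, with a positive weight $w(e)$ on every edge. Write $w(x)$ for the total weight of the edges containing $x$, and $w(x,y)$ for that of the edges containing both $x$ and $y$. Suppose that $V$ is partitioned into \emph{clusters} $V_0,V_1,\ldots$ of size at least $v^{1/4}$, with $|V_0|=\Theta(v)$. Each cluster $V_i$ consists of one or two \emph{parts} of size $\Theta(|V_i|)$. Every edge has size at most $R=O(1)$, and it meets $V_0$ and exactly one other cluster. Put $\rho(x,y)=1/|V_i|$ if $x,y$ lie in the same cluster $V_i$, and $\rho(x,y)=1/v$ otherwise.

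The \emph{type} of a set $F\subseteq V$ is the function $Q\mapsto|F\cap Q|$ on the parts. The letter $\tau$ always denotes the type of some edge. It \emph{belongs} to the cluster other than $V_0$ which that edge meets, so $O(1)$ types belong to each cluster.

Let $x\neq y$ lie in the same part. A \emph{switch} between $x$ and $y$ is a pair of matchings $(M,M')$, with equally many edges of each type, which cover exactly $S\cup\{x\}$ and $S\cup\{y\}$ respectively, where $x,y\notin S$. We call $S$ its \emph{interior}.

\begin{prop}\label{perfect}
The hypergraph has a perfect matching for large $v$ if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item $w(x)=1+o(1)$ for all $x$. For each type $\tau$, belonging to $V_i$ say, there is an integer $N_\tau=\Theta(|V_i|)$ such that the edges of type $\tau$ have total weight $(1+o(1))N_\tau$. These integers satisfy $\sum_\tau N_\tau\tau(Q)=|Q|$ for every part $Q$.
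\item $w(x,y)=O(\rho(x,y))$ for all $x\neq y$.
\item For all $x\neq y$ in the same part there is a random switch $(M_{xy},M'_{xy})$ between them, with $O(1)$ edges, whose interior contains any given vertex $z$ with probability $O(\rho(x,z))$. For every edge $e$, the load
$$\sum_Q\frac1{|Q|}\sum_{x,y\in Q,\ x\neq y}\Pr(e\in M_{xy}\cup M'_{xy})$$
is $O(w(e))$.
\end{enumerate}
\end{prop}

The proof takes five steps. It combines Montgomery's distributive absorption \cite{Mon}, absorbers made from switches as in Lo and Markstr\"om \cite{LoM}, and a correction of weights in the spirit of the regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. Fix a small constant $\alpha>0$, and then a constant $\beta>0$ which is small in terms of $\alpha$. The constants in $O(\cdot)$ do not depend on $\alpha$ or $\beta$. We start with two observations.

\emph{Avoiding sparse sets.} Call $B\subseteq V$ \emph{$\eta$-sparse for $V_i$} if $|B|\leqslant\eta v$ and $|B\cap V_i|\leqslant\eta|V_i|$. Then $\sum_{z\in B}\rho(x,z)=O(\eta)$ for $x\in V_0\cup V_i$. Hence the edges through such an $x$ which meet $B\setminus\{x\}$ have weight $O(\eta)$, and the interior of $(M_{xy},M'_{xy})$ meets $B$ with probability $O(\eta)$. Summing over $x\in V_i$, we also see that for a type $\tau$ belonging to $V_i$ the edges of type $\tau$ meeting $B$ have weight $O(\eta N_\tau)$.

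\emph{The greedy procedure.} Let $\eta\geqslant v^{-1/4}$ be small. Suppose that $O(\eta|V_i|)$ tasks are attached to each cluster $V_i$, and that each task selects $O(1)$ vertices. We perform the tasks in turn, calling a cluster $V_j$ full once at least $\sqrt\eta|V_j|$ of its vertices have been selected. A task attached to $V_i$ must avoid the vertices selected earlier and all full clusters other than $V_i$. Only $O(\eta v)$ vertices are ever selected, so $V_0$ is never full and the full clusters have total size $O(\sqrt\eta v)$. A full cluster is used only by its own tasks, so each $V_j$ loses $O(\sqrt\eta|V_j|)$ vertices in total. In particular, the set to be avoided is always $O(\sqrt\eta)$-sparse for $V_i$.

\subsection{Step 1} There is a set $W$ with $|W\cap Q|=(1+o(1))\alpha|Q|$ for each part $Q$ and with the following properties. For each vertex $x$, the edges $e\ni x$ with $e\setminus\{x\}\subseteq W$ have weight at least $\alpha^R/2$. For each $\tau$, the edges of type $\tau$ inside $W$ have weight at least $\alpha^RN_\tau/2$.

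\begin{proof}
Put each vertex in $W$ independently with probability $\alpha$. The first weight, and the second divided by $N_\tau$, have mean at least $(1-o(1))\alpha^R$. By (H1) and (H2), the largest possible effect of one vertex on either quantity is $O(v^{-1/4})$, and these effects sum to $O(1)$. By the inequalities of McDiarmid and Chernoff, each of the $O(v)$ requirements fails with probability $o(1/v)$.
\end{proof}

\subsection{Step 2} Put $s_\tau=\lfloor\beta N_\tau\rfloor$ and $s_Q=\sum_\tau s_\tau\tau(Q)\leqslant\beta|Q|$. There is a set $U\supseteq W$, with $|U\cap V_i|=O(\sqrt\alpha|V_i|)$ for all $i$, such that $U\setminus W'$ has a perfect matching whenever $W'\subseteq W$ satisfies $|W'\cap Q|=s_Q$ for all $Q$.

\begin{proof}
For each part $Q$ take the graph of Theorem \ref{template} with $h=|W\cap Q|-s_Q$. Identify $Y$ with a subset of $Q\setminus W$, identify $W\cap Q$ with a subset of $Z$, and delete the rest of $Z$. The numbers $N_\tau$ with $\tau(Q)>0$ have sum $\Theta(|Q|)$. We can therefore assign to every $a\in X$ a type $\tau$ with $\tau(Q)>0$, using each type $O(\alpha N_\tau)$ times. Choose a set $F_a$ which acquires type $\tau$ when one more vertex of $Q$ is added. Over all parts $Q$, this requires a proportion $O(\alpha)$ of each part. So we may take the sets $F_a$ disjoint from one another, from $W$ and from all the sets $Y$.

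Each edge $az$ of each bipartite graph gives a task, attached to the cluster to which the type $\tau$ of $F=F_a\cup\{z\}$ belongs. The task is to choose an edge $e$ of type $\tau$, a bijection $F\to e$ preserving the parts, and a switch between each vertex of $F$ and its image. The edge $e$ and the interiors must be pairwise disjoint and must avoid $W$ and all the sets $Y$ and $F_a$. Let $A_{az}$ be their union. By the two observations, with $\eta=\alpha$, all tasks can be performed so that the sets $A_{az}$ are disjoint. The second matchings of the switches form a perfect matching of $A_{az}$. The first matchings, together with $e$, form one of $A_{az}\cup F$.

Let $U$ be the union of $W$ and all the sets $Y$, $F_a$ and $A_{az}$. Given $W'$, match $X$ with $Y\cup((W\cap Q)\setminus W')$ for each $Q$. Use the perfect matching of $A_{az}\cup F_a\cup\{z\}$ if $a$ is matched with $z$, and that of $A_{az}$ otherwise.
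\end{proof}

Fix one such $W'$ and one perfect matching of $U\setminus W'$. Let $u_\tau=O(\sqrt\alpha N_\tau)$ be its number of edges of type $\tau$. With $N'_\tau=N_\tau-u_\tau-s_\tau$ and $Q'=Q\setminus U$ we have
\begin{equation}\label{balance}
|Q'|=\sum_\tau N'_\tau\tau(Q)\quad\text{for every part }Q.
\end{equation}

\subsection{Step 3} On the edges avoiding $U$ there are weights $w_2(e)$ with $0\leqslant w_2(e)\leqslant 2w(e)$ such that $w_2(x)=1$ for all $x\notin U$ and each type $\tau$ has total weight $N'_\tau$.

\begin{proof}
Restrict $w$ to the edges avoiding $U$ and rescale each type $\tau$ to have total weight $N'_\tau$. As $U$ is $O(\sqrt\alpha)$-sparse for every cluster, the resulting weights satisfy $w_1(e)=(1+O(\sqrt\alpha))w(e)$ and $w_1(x)=1-\delta_x$ with $\delta_x=O(\sqrt\alpha)$. By \eqref{balance}, $\sum_{x\in Q'}\delta_x=0$ for each $Q$.

For distinct $x,y\in Q'$, condition the switch $(M_{xy},M'_{xy})$ on avoiding $U$, an event of probability at least $1/2$. Let $\phi_{xy}(e)=\Pr(e\in M_{xy})-\Pr(e\in M'_{xy})$ under this conditioning. The signed weighting $\phi_{xy}$ gives total weight $1$ to $x$, weight $-1$ to $y$, and weight $0$ to every other vertex and to every type. Define
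$$w_2=w_1+\sum_Q\frac1{|Q'|}\sum_{x,y\in Q',\ x\neq y}\delta_x\phi_{xy}.$$
For $z\in Q'$ we get $w_2(z)=w_1(z)+\delta_z-|Q'|^{-1}\sum_{x\in Q'}\delta_x=1$. The bound on the load gives $w_2(e)=(1+O(\sqrt\alpha))w(e)$.
\end{proof}

\subsection{Step 4} There is a matching avoiding $U$ which has at least $(1-o(1))N'_\tau$ and at most $N'_\tau$ edges of each type $\tau$.

\begin{proof}
Let $\Delta=v^{1/10}$. Keep each edge independently with probability $\Delta w_2(e)$, which is $o(1)$ by (H2). The expected number of kept edges through two given vertices is also $o(1)$. By Chernoff's inequality there is an outcome in which all degrees are $(1+o(1))\Delta$, any two vertices lie together in at most $\Delta^{1/3}$ edges, and $(1+o(1))\Delta N'_\tau$ edges have type $\tau$. Make this hypergraph $R$-uniform by adding new vertices of degree one. Apply Theorem \ref{nibble} to the sets of edges of each type, and delete any surplus edges.
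\end{proof}

\subsection{Step 5} We now complete the matching of Step 4. By \eqref{balance}, it misses $o(|V_i|)$ vertices of each $V_i\setminus U$. Cover each missed vertex by an edge whose other vertices lie in $W$, treating this as a task attached to its cluster. This is possible by Step 1 and the greedy procedure with $\eta=o(1)$, and it adds $o(N_\tau)<s_\tau$ edges of each type.

Next add edges inside $W$, one at a time, until the matching has exactly $N'_\tau+s_\tau$ edges of each type. The used vertices of $W$ always form an $O(\beta)$-sparse set for every cluster. So they block edges of type $\tau$ of weight only $O(\beta N_\tau)<\alpha^RN_\tau/2$, and Step 1 allows us to continue.

The resulting matching covers $V\setminus U$ and a set $W'\subseteq W$. By \eqref{balance}, $|W'\cap Q|=s_Q$ for all $Q$. Step 2 provides a perfect matching of $U\setminus W'$, and Proposition \ref{perfect} follows. \hfill$\square$

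\section{Realization of plans}\label{realization}

Call an entry $i$ \emph{long} if $m_i\geqslant v^{1/3}$ and \emph{short} otherwise. The \emph{mass} of a set of entries is the sum of their indices $m_i$. Let $\mu$ be the mass of the long entries.

\begin{prop}\label{realize}
A plan has a realization for large $v$ if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item $|\cT|=o(v)$, at each entry $O(1)$ subgroups are placed, and the list contains $O(1)$ different subgroups.
\item For every $d\in D$, the entries $i$ which are long or free and satisfy $\pi_{H_i}(d)\leqslant 1/2$ have mass at least $v^{0.9}$.
\item Either the short entries have mass $o(v)$, or there is a normal subgroup $P$ of bounded index $s$ such that $\Theta(v)$ free entries are copies of $P$, the other short entries have mass $o(v)$, and $\mu\geqslant v/s$.
\item If $v$ is even, then $\varepsilon=0$ or some entry has $m_i$ odd and $X_i\neq\emptyset$.
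\end{enumerate}
\end{prop}

Note that $\mu=\Theta(v)$ in both alternatives of (P3). In the first two steps we choose $o(v)$ blocks directly. Whenever an $i$-block is chosen, we delete its cosets from $X_i$ and its differences from $D$. This preserves the equality $|D|=(k-1)\sum|X_i|$ of \eqref{count}, and $|D|=v-o(v)$ holds throughout.

\subsection{Step 1} Call $d\in D$ \emph{bad} if it has more than $v^{0.9}$ cube roots, or if $\pi_{H_i}(d)>v^{-0.1}$ for some long entry $i$. We can remove all bad elements by choosing $O(v^{0.77})$ blocks, at most $v^{-0.1}m_i+1$ of them at each entry $i$.

\begin{proof}
By \eqref{sumpi} and (P1) there are $O(v^{2/3+0.1})$ bad elements. Let $d$ be one which is still in $D$. We have chosen fewer than $v^{0.8}$ blocks so far, so one of the entries $i$ provided by (P2) has fewer than $v^{-0.1}m_i$ blocks. The proportion of cosets of $H_i$ missing from $X_i$ is then $o(1)$. Also $m_i\geqslant k$, since the entry is long or free.

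Choose $x,x_3,\ldots,x_k\in G$ uniformly and independently. The elements $x,dx,x_3,\ldots,x_k$ lie in different cosets of $H_i$ with probability at least $\frac12k^{-k}$. With probability $1-o(1)$ all their cosets belong to $X_i$ and, by Lemma \ref{fresh}, their differences are distinct elements of $D$. Hence some $i$-block has $d$ as a difference.
\end{proof}

\subsection{Step 2} In the second alternative of (P3), call the free copies of $P$ which were not used in Step 1 \emph{tokens}. In the first alternative there are no tokens. We can choose $o(v)$ further blocks so that $X_i$ becomes empty for every short entry which is not a token. If $v$ is even and no long entry has odd index, we can also arrange that $\varepsilon=0$ afterwards.

\begin{proof}
The entries in question have mass $o(v)$, and we treat them in turn. Let $i$ be one with $X_i\neq\emptyset$. Since $|X_i|\geqslant m_i/2-O(1)$, we have $|X_i|=\Theta(m_i)$. Let $E$ be the present set $G\setminus D$. Join distinct cosets $xH_i,yH_i\in X_i$ if $|xH_iy^{-1}\cap E|>|H_i|/(2k^2)$. For fixed $x$ the sets $xH_iy^{-1}$ partition $G$, so all degrees are at most $2k^2|E|/|H_i|=o(m_i)$. By Theorem \ref{equitable}, $X_i$ splits into independent $k$-sets.

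For each of these $k$-sets in turn, choose independent uniform representatives of its cosets. The probability that some difference lies in $E$ is less than $1/4$. By Lemma \ref{fresh}, the probability that a difference is repeated, or equals one of the $O(m_i)$ differences already used for this entry, is $O(m_i/|H_i|)=o(1)$. So we obtain an $i$-block with probability greater than $1/2$.

Now let $v$ be even, and suppose that no long entry has odd index. An entry of odd index is not free, so it was not used in Step 1. If some such entry has $X_i\neq\emptyset$, treat it last. The number of odd representatives in its final block takes each parity with probability $1/2$, so both parities are available. By Lemma \ref{defect}(i), one of them gives $\varepsilon=0$. If there is no such entry, then $\varepsilon=0$ from the start by (P4), and it never changes.
\end{proof}

\subsection{Step 3} We describe the remaining problem by a weighted hypergraph and show that it satisfies (H2) and $w(x)=1+o(1)$.

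Let $t$ be the number of tokens. The cluster $V_0$ consists of the pairs $[d]$ with $d\in D$. Each long entry gives a cluster $V_i=\{i\}\times X_i$, of size $(1-o(1))m_i$. If $t>0$, the tokens form one more cluster, of size $\Theta(v)$. If $v$ is even, split $V_0$ and each $V_i$ with $m_i$ even into two parts according to parity. All other clusters are single parts.

For a long entry $i$, a tuple in $G^k$ is \emph{valid} if its coordinates form an $i$-block. Its edge consists of its $k$ cosets in $V_i$ and its $\binom k2$ pairs of differences. For a token, consider the tuples in $G^s$ with one coordinate in each coset of $P$, and cut each into $s/k$ consecutive $k$-tuples. Such a tuple is valid if the differences of these $k$-tuples, taken together, are distinct elements of $D$. Its edge consists of the token and these pairs of differences. A perfect matching of this hypergraph completes the realization.

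Put $\lambda=0$ if $t=0$, and $\lambda=ts/((s-1)\mu)$ otherwise. In the latter case $(k-1)(\mu+ts)=(1+o(1))v$ and $\mu s\geqslant v$, so $ts/\mu\leqslant s/2-1+o(1)$ and $\lambda<1/2$. For each long entry $i$, spread weight $(1-\lambda)m_i/k$ uniformly over $G^k$, and weight $\lambda m_i/k$ uniformly over the tuples contained in a coset of $P$. For each token, spread weight $1$ uniformly over its tuples. Every tuple of a long entry receives weight $\Theta(m_iv^{-k})$, and every tuple of a token receives weight $\Theta(v^{-s})$. The weight of an edge is the total weight of the valid tuples which give it.

\begin{proof}
First count all tuples, valid or not, and count each vertex with multiplicity. Every coset and every token then has weight $1$. If $t=0$, every pair has weight $(k-1)\mu/v=1+o(1)$. Suppose that $t>0$. The uniform weights contribute $(1-\lambda)(k-1)\mu/v$ to $[d]$. If $d\in P$, the additional weights on the cosets of $P$ contribute $\lambda(k-1)\mu s/v$ and the tokens contribute nothing. If $d\notin P$, those weights contribute nothing and the tokens contribute $ts^2(k-1)/((s-1)v)$, which is the same amount. In both cases the total is $(k-1)(\mu+ts)/v=1+o(1)$.

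Consider the tuples with a given token, or with a given coordinate in a given member of $X_i$, or with two given coordinates having a given difference $d\in D$. In each case a proportion $o(1)$ of them is invalid. This follows from Lemma \ref{fresh} and, for long entries, from $|X_i|=(1-o(1))m_i\to\infty$ and $\pi_{H_i}(d)\leqslant v^{-0.1}$. Hence $w(x)=1+o(1)$.

For (H2), it suffices to use uniform tuples in $G^k$ or $G^s$, since this costs only a constant factor. In such a tuple the coordinates and the differences $x_ax_b^{-1}$ with $a<b$ are uniform and pairwise independent. So two cosets at entry $i$ have joint weight $O(1/m_i)$, and a pair has joint weight $O(1/v)$ with any other vertex. All remaining joint weights are zero.
\end{proof}

\subsection{Step 4} There are integers $N_\tau$ as required in (H1).

\begin{proof}
If $v$ is odd, one type belongs to each cluster other than $V_0$. Take $N_\tau=|X_i|/k$ for a long entry and $N_\tau=t$ for the tokens. The equation for $V_0$ follows from \eqref{count}.

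Let $v$ be even. The type of an $i$-block is determined by its number $j$ of odd elements, and each $j\in\{0,\ldots,k\}$ carries weight $\Theta(m_i)$. Let $N_{ij}$ be this weight, rounded. At the end we add together the $N_{ij}$ which correspond to the same type. The type of a token edge is determined by the order in which the cosets of $P$ appear, as $s$ is even. So each token type has weight $\Theta(v)$, which we also round. By Step 3, the equation in (H1) for each part $Q$ now holds with error $o(|Q|)$.

Adjust one token type so that the token equation is exact. If $m_i$ is even, adjust $N_{i1}$ so that $\sum_jjN_{ij}$ is the number of odd cosets in $X_i$. For every long $i$, then adjust $N_{i0}$ so that $\sum_jN_{ij}=|X_i|/k$. These changes are $o(t)$ and $o(m_i)$ respectively, and the equations now hold for all parts outside $V_0$.

The equation for the odd pairs has error $o(v)$. If all long entries have even index, this error is even, because $j(k-j)\equiv j\pmod 2$ and $\varepsilon=0$. Otherwise we can make it even by moving one unit from $N_{i0}$ to $N_{i1}$ at an entry of odd index, since $k-1$ is odd. Adding $(1,-2,1)$ to $(N_{i0},N_{i1},N_{i2})$ preserves the equations outside $V_0$ and changes the number of odd pairs by $-2(k-1)+2(k-2)=-2$. Since $\mu=\Theta(v)$, we can remove the error by using this move or its inverse $o(m_i)$ times at each long entry. The equation for the even pairs then follows from \eqref{count}.
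\end{proof}

\subsection{Step 5} Condition (H3) holds.

\begin{proof}
Two of the constructions below succeed with probability $1-o(1)$. We condition on success, which affects our upper bounds by a factor of at most $2$.

\emph{Switches between pairs.} Let $[d]\neq[d']$ lie in the same part, with a representative fixed in every pair. Choose a long entry $i$ with probability $m_i/\mu$. Choose $b,g_1,\ldots,g_k\in G$ uniformly and independently, and put
$$x=b,\qquad y=b^{-1},\qquad z=1,\qquad z'=(bd)^{-1}.$$
Fill the off-diagonal cells of a $k\times k$ array, except the cell $(1,2)$, with further independent uniform elements. We refer to these and to $x,y,z,z'$ as symbols. Let $R_j$ consist of the symbols in row $j$, together with $z$ if $j=1$. Let $C_j$ consist of the symbols in column $j$, together with $z'$ if $j=2$. Then $R_j$ and $C_j$ are disjoint sets of $k-1$ symbols. Consider the following two families of prospective $i$-blocks:
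\begin{align*}
\cB&=\{(R_j\cup\{x\})g_j,\ (C_j\cup\{y\})g_j\ :\ 1\leqslant j\leqslant k\},\\
\cB'&=\{(R_j\cup\{y\})g_j,\ (C_j\cup\{x\})g_j\ :\ 1\leqslant j\leqslant k\}.
\end{align*}
They meet the same cosets. Both use, once each, the differences inside the sets $R_j$ and $C_j$ and the differences between $x$ or $y$ and an element of the array. The remaining pairs of differences are
\begin{align*}
[xz^{-1}]&=[b],& [yz'^{-1}]&=[d]&&\text{in }\cB,\\
[yz^{-1}]&=[b],& [xz'^{-1}]&=[b^2d]&&\text{in }\cB'.
\end{align*}
So passing from $\cB$ to $\cB'$ replaces $[d]$ by $[c]$, where $c=b^2d$, and changes nothing else. It preserves types, because $x$ and $y$ have the same parity.

Since $d$ and $d'$ have the same parity, we may choose $b'$ uniformly among the solutions of $b'^2d'=c$. Then $b'$ is uniform in $G$. Construct $\cB_1$ and $\cB'_1$ from $d'$ and $b'$ in the same way, making all other choices afresh. We claim that, with probability $1-o(1)$, the families $\cB\cup\cB'_1$ and $\cB'\cup\cB_1$ give a switch between $[d]$ and $[d']$. We must check that the cosets and pairs involved are vertices and that there are no further coincidences among them.

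The pairs $[b],[b'],[c]$ lie in $V_0\setminus\{[d],[d']\}$ with probability $1-o(1)$. We have $b\neq b'$, and $b'=b^{-1}$ forces $b^4=d'd^{-1}$, which has at most four solutions. The equality $[b]=[c]$ forces $b=d^{-1}$ or $b^3=d^{-1}$, which has probability $o(1)$ because $d$ is not bad. The same applies to $[b']=[c]$. Every other difference involves an element of an array. Exposing these elements one at a time and using Lemma \ref{fresh}, we see that these differences are new and lie in $D$ with probability $1-o(1)$.

Each coset is uniformly distributed, and cosets arising from different multipliers $g_j$ are independent. Let $p,p'$ be two symbols in $R_j\cup C_j\cup\{x,y\}$, and note that $\{p,p'\}\neq\{z,z'\}$. Given the symbols, $pg_jH_i=p'g_jH_i$ has probability $\pi_{H_i}(pp'^{-1})$. If $\{p,p'\}=\{y,z'\}$, this is $\pi_{H_i}(d)=o(1)$. In all other cases $pp'^{-1}$ takes each value with probability at most $2/v$, so by \eqref{sumpi} the coincidence has probability at most $2/m_i$. This proves the claim.

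Any given vertex lies in the interior with probability $O(1/v)$. For a coset at entry $i$, this is because $(m_i/\mu)(1/m_i)=O(1/v)$. To bound the load, let $([d],[d'])$ be uniform among the ordered choices of two distinct vertices in their part. Each block above, viewed as a tuple, then takes any given value with probability $O(v^{-k})$, independently of its entry. Indeed, it contains at most two of $x,y,z,z'$, and their difference is one of $b,b',c,d,d'$ up to inversion. The load on a tuple at entry $i$ is therefore $O(v\cdot(m_i/\mu)\cdot v^{-k})=O(m_iv^{-k})$, which is at most a constant times its weight.

\emph{Switches between cosets.} Take two cosets in the same part of $V_i$. Choose representatives $x,y$ uniformly, subject to their having the same parity, and choose a uniform tuple $Z\in G^{k-1}$. With probability $1-o(1)$, both $(x,Z)$ and $(y,Z)$ are valid and the $2(k-1)$ pairs $[xz^{-1}],[yz^{-1}]$ with $z\in Z$ are distinct. For each $z\in Z$ take an independent switch $(M_z,M'_z)$ between $[xz^{-1}]$ and $[yz^{-1}]$ as above. With probability $1-o(1)$ their interiors avoid one another and the two edges. Then the edge of $(x,Z)$ with all the $M'_z$, and the edge of $(y,Z)$ with all the $M_z$, form a switch between the two cosets.

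Its interior contains a given vertex of $V_i$ with probability $O(1/m_i)$, and any other given vertex with probability $O(1/v)$. In the sum defining the load, each value of $(x,y)$ at entry $i$ has coefficient $O(m_i/v^2)$. Hence each value of $(x,Z)$ or $(y,Z)$ has coefficient $O(m_iv^{-k})$. Each value of $(xz^{-1},yz^{-1})$ has coefficient $O(m_i/v^2)$, and the sum of these over all $i$ is $O(1/v)$. So the switches $(M_z,M'_z)$ add at most a constant multiple of the load already bounded.

\emph{Switches between tokens.} For tokens $x\neq y$, choose an edge $e\ni x$ with probability $w(e)/w(x)$, and take the two edges $e$ and $(e\setminus\{x\})\cup\{y\}$. They have equal weight, so the load is $O(w(e))$. The bound on the interior follows from (H2).
\end{proof}

Proposition \ref{perfect} now gives a perfect matching, which proves Proposition \ref{realize}. \hfill$\square$

\section{Proof of the Main Theorem}\label{proofmain}

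By Lemma \ref{necessity}, only existence remains to be proved. If it fails, there is a sequence of groups $G$ with $v\to\infty$, satisfying neither item (1) nor item (2), for which there is no design. By Lemma \ref{plans}(i) and Proposition \ref{realize}, it is enough to find plans satisfying (P1)--(P4) along a subsequence.

We first fix a subgroup $M$, whose index we call $q$. If $G$ is cyclic, take $q=k$. Otherwise $k$ is an odd prime and $G$ has odd order, so it is solvable. Let $M$ be a maximal subgroup containing a Hall $k'$-subgroup, and let $N$ be its normal core. Then $q=k^c$ and $G/N=Y\rtimes(M/N)$, where $Y$ is a faithful irreducible module for $M/N$ of dimension $c$ over $\mathbb F_k$. In particular $c\leqslant|M:N|$. In all cases $k$ divides $q$, $|M|\to\infty$ and $q=o(v)$.

\begin{lemma}\label{fill}
Suppose that a partial plan satisfies (P1) and (P2), that its short entries have mass $o(v)$, and that its remainder $(v-1)/(k-1)-\sum m_i$ is a nonnegative multiple of $q$. Then adding free entries turns it into a plan satisfying (P1)--(P3).
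\end{lemma}

\begin{proof}
Suppose that $M$ has a subgroup $K$ with $|K|\to\infty$ and $|K|\leqslant v^{2/3}$. Add as many copies of $K$ as the remainder allows, and finish with copies of $M$. The former are long, and the latter have mass less than $|G:K|=o(v)$.

Otherwise, by Sylow's theorem, every unbounded prime power dividing $|M|$ is a prime greater than $v^{2/3}$. Hence $|M|/p$ is bounded for some prime $p>v^{2/3}$. The Sylow $p$-subgroup $P$ of $G$ has order $p$, and it is normal because its index $s$ is less than $p$. Either $q=k$, or $P\leqslant N$ and $c\leqslant|M|/p$. So $s$ is bounded. Add as many copies of $P$ as possible, and finish with $O(1)$ copies of $M$. By (P2), applied to a generator of $P$, some $H_i$ does not contain $P$. Its order divides $s$, so $\mu\geqslant v/s$. Thus (P3) holds, whether the number of copies of $P$ is $o(v)$ or $\Theta(v)$.
\end{proof}

If $k$ divides $|G:H|$, a \emph{supply} of $H$ means $\lceil v^{0.9}/|G:H|\rceil$ free copies of $H$. Its mass lies between $v^{0.9}$ and $v^{0.9}+|G:H|$, so it is $o(v)$ if these entries are short or if $|H|\to\infty$. We also note that if $T$ has prime order, then $\pi_T(d)\leqslant 1/2$ for all $d\notin T$. Indeed, $\pi_T(d)$ is either $0$ or the reciprocal of the number of conjugates of $T$, and it is $0$ if $T$ is normal.

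We now construct a partial plan as in Lemma \ref{fill} in each of three cases. Condition (P4) is relevant only in the first.

\subsection{Case 1} $G$ is cyclic, or $k$ is prime and $G$ has a normal Sylow subgroup of order $k$.

Here $q=k$. The subgroup $T$ of order $k$ is unique, and it lies in every subgroup whose index is $1$ modulo $k$. We claim that there are an admissible subgroup $H$ and a subgroup $K$ such that
$$|K|\to\infty,\qquad k\text{ divides }|G:K|,\qquad H\cap K\leqslant T.$$
If the largest prime factor of $v$ is unbounded, let $K$ have that order. Otherwise $M$ has a Sylow subgroup of unbounded order. It then contains an elementary abelian subgroup of unbounded rank or a cyclic subgroup $K$ of unbounded prime power order. An elementary abelian subgroup of unbounded rank can be written as $H\times K$ with both factors unbounded, and the claim follows. So assume that $K$ is cyclic of prime power order. Its subgroups form a chain. Let $z$ generate the smallest of them which is not contained in $T$. Since item (1) fails, some admissible $H$ does not contain $z$, and then $H\cap K\leqslant T$. This proves the claim.

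If $|G:H|\equiv 1\pmod k$ and $|H|\to\infty$, replace $H$ by $H\cap M$. Thus either $k$ divides $|G:H|$, or $|G:H|\equiv 1\pmod k$ and $|H|$ is bounded. Since $T$ is normal, $\pi_H(d)+\pi_K(d)\leqslant 1$ for all $d\notin T$. This gives (P2) for both partial plans below.

(a) Suppose that $|G:H|\equiv 1\pmod k$ and $|H|$ is bounded. Take one copy of $H$, place $T$ at it, and add a supply of $K$. The copy of $H$ is long, and it has odd index if $v$ is even, so (P4) will hold.

(b) Suppose that $k$ divides $|G:H|$. If $v$ is even and has a divisor $m>1$ with $m\equiv 1\pmod k$, take the least such $m$ and let $H_0$ have index $m$. Otherwise let $H_0=G$.

We may assume that $|H_0|\to\infty$. Indeed, among any $k$ integers coprime to $k$, some nonempty subproduct is $1$ modulo $k$. So $m$ has at most $k$ prime factors, counted with multiplicity. If $|H_0|$ is bounded, the largest prime factor of $v$ is therefore unbounded. Then $K$ has that order, $H_0\cap K=1$, and we can use (a) with $H=H_0$.

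Take one copy of $H_0$, place $T$ at it, and add supplies of $H$ and $K$. If $H_0\neq G$, then (P4) will hold because $m>1$ is odd. If $v$ is even and $H_0=G$, it will hold by Lemma \ref{defect}(ii), because item (2) fails.

In both (a) and (b) the total mass is $1$ modulo $k$ and at most $v/k+o(v)$, so Lemma \ref{fill} applies.

\subsection{Case 2} $k$ is prime and $G$ has a nonnormal Sylow subgroup $T$ of order $k$.

Again $q=k$. By Sylow's theorem we can let $\cT$ consist of $k+1$ different conjugates $g_jTg_j^{-1}$, and the cosets $g_jT$ are then different. Let $a\in\{1,\ldots,k-1\}$ be congruent to $v/k$ modulo $k$. Take one copy of $T$, and place $a$ of the conjugates at it, on their cosets $g_jT$. Place each of the others at its own copy of $G$. The total mass is $v/k+k+1-a\equiv 1\pmod k$, and the long entry $T$ gives (P2). So Lemma \ref{fill} applies.

\subsection{Case 3} $k$ is prime, $k^2$ divides $v$ and $G$ is not cyclic.

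The module $Y$ is a section of a Sylow $k$-subgroup $S$ of $G$. By Theorem \ref{laffey}, $G$ has at least $\theta=(q-1)/(k-1)$ subgroups of order $k$. We have $\theta=o(v)$, and
\begin{equation}\label{theta}
\frac{v-1}{k-1}-\theta=\frac{v-q}{k-1}\quad\text{is a multiple of }q.
\end{equation}
Throughout this case, each member of $\cT$ is placed at its own copy of $G$ and all other entries are free. The total mass will be at most $v/k+o(v)$. There are four possibilities.

(a) \emph{$k$ divides $|M|$.} Take one copy of a subgroup $T\leqslant M$ of order $k$, and let $\cT$ consist of $\theta$ subgroups including $T$. The copy of $T$ gives (P2), and the remainder is a multiple of $q$ by \eqref{theta}.

(b) \emph{$k$ does not divide $|M|$, and $|N|\to\infty$.} Take one copy of a subgroup $T$ of order $k$ and let $\cT=\{T\}$. Then (P2) holds and the remainder is a multiple of $k$. The preimage $L$ in $G$ of a hyperplane of $Y$ has index $k|M:N|$, where $|M:N|$ is coprime to $k$. Adding fewer than $q/k$ copies of $L$ therefore makes the remainder a multiple of $q$. These copies have mass less than $q|M:N|=v/|N|=o(v)$.

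(c) \emph{$M$ has a subgroup $H$ with $|H|\geqslant k$ and $H\cap N=1$.} If $1\neq d\in N$, then $\pi_H(d)=0$. If $d\notin N$, then $d$ acts on the cosets of $M$ as a nontrivial affine map of $Y$, so $\pi_H(d)\leqslant\pi_M(d)\leqslant 1/k$. Take a supply of $H$ and let $|\cT|=\theta$. Then (P2) holds, and the remainder is a multiple of $q$ by \eqref{theta}.

(d) \emph{None of the above holds.} Then $k$ does not divide $|M|$, and $|N|$ is bounded. We show that $|M|=c^{O(1)}$. Since (c) fails, every elementary abelian subgroup of $M$ has order less than $k|N|$. So the prime divisors $\ell$ of $|M|$ and the ranks of its abelian subgroups are bounded. An element of order $\ell^a$ in $M/N$ has an eigenvalue of that order on $Y$, so $\ell^a$ divides $k^e-1$ for some $1\leqslant e\leqslant c$. The $\ell$-part of $k^e-1$ is at most $e(k^{\ell-1}-1)$, whence $\ell^a=O(c)$. Thus a maximal abelian normal subgroup $A$ of a Sylow subgroup of $M$ has bounded rank and order $c^{O(1)}$. It is self-centralizing in that Sylow subgroup, which therefore has order at most $|A||\Aut(A)|=c^{O(1)}$.

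It follows that $|M|=(\log v)^{O(1)}$ and $\theta>v^{0.95}$. Choose $H<S$ with $v^{0.9}\leqslant|G:H|<kv^{0.9}$. The group $S$ maps isomorphically onto $Y$, and the image $\overline H$ of $H$ has dimension at most $c/2$. Suppose that $d\neq 1$ has a conjugate in $H$. Then $d$ maps to a nonzero vector of $Y$, and by irreducibility the conjugates of this vector include a basis $y_1,\ldots,y_c$. For each $g\in G$, at most $c/2$ of the vectors $y_j^g$ lie in $\overline H$. Averaging over $g$ and $j$ gives $\pi_H(d)\leqslant 1/2$. Take one copy of $H$ and let $|\cT|=\theta-|G:H|$. Then (P2) holds and the total mass is $\theta$, so the remainder is a multiple of $q$ by \eqref{theta}.

Lemma \ref{fill} applies in all four situations. This completes the proof of Theorem \ref{main}. \hfill$\square$

\subsection{Kirkman triple systems} It remains to specialize to $k=3$.

\begin{proof}[Proof of Theorem \ref{kts}]
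Item (2) of Theorem \ref{main} cannot hold. Suppose that item (1) holds. Then $T$ is not admissible, so $v/3\equiv 5\pmod 6$. Since $T$ is normal and $v$ is odd, $T$ is central, and $G=T\times M$ by the Schur--Zassenhaus theorem. Every nontrivial subgroup of $M$ is admissible, so $M$ has a unique subgroup of prime order. As $|M|$ is odd, $M$ is cyclic of prime power order.

Conversely, let $G$ be cyclic of order $3p^a$ with $p$ prime and $p^a\equiv 5\pmod 6$. Neither $1$ nor $T$ is admissible, and all other subgroups contain the subgroup of order $p$. So item (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum}]
The first item is immediate from Theorem \ref{kts}. So is the existence statement in the second, since there is a noncyclic group of order $3p^a$ whenever $a\geqslant 2$. Now let $p\equiv 5\pmod 6$ be a large prime, and suppose that the automorphism group $A$ of some $\KTS(3p)$ is point-transitive. We show that the system is cyclic, contrary to the first item.

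Let $P$ be a Sylow $p$-subgroup of $A$. The fixed points of an automorphism form a subsystem, and there is no Steiner triple system of order $p$ or $2p$. Hence $P$ is semiregular and has order $p$. A parallel class fixed by $P$ is a single $P$-orbit of blocks, each meeting all three point orbits of $P$. So $P$ does not fix all the $(3p-1)/2<2p$ classes, and a generator acts on them as one $p$-cycle.

The supports of any two conjugates of this cycle intersect. Therefore the normal closure of $P$ has just one nontrivial orbit $\Omega$ on the classes. It is primitive on $\Omega$ because $p>|\Omega|/2$. A Steiner triple system of order $v$ is generated by at most $\log_2(v+1)$ points, so $|A|\leqslant v^{\log_2(v+1)}<p!/2$. By Jordan's theorem, a primitive group of degree at least $p+3$ containing a $p$-cycle contains the alternating group. Hence $|\Omega|\leqslant p+2$, and there are three classes fixed by every conjugate of $P$.

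Label the points by $\mathbb Z_p\times\{0,1,2\}$, with $P$ acting by translation. The three classes consist of the blocks $\{(x,0),(x+a_j,1),(x+b_j,2)\}$ with $x\in\mathbb Z_p$, for $j=1,2,3$. The $a_j$ are distinct, and so are the $b_j$ and the $a_j-b_j$. Let $O$ be a point orbit of a conjugate of $P$. It meets each of these blocks once. For a primitive $p$th root of unity $\zeta$, put $c_i=\sum_{(x,i)\in O}\zeta^{-x}$. Then
$$c_0+\zeta^{a_j}c_1+\zeta^{b_j}c_2=0\qquad(j=1,2,3).$$
If $c_0c_1\neq 0$, the equation $|c_0+\xi c_1|=|c_2|$ has at most two solutions with $|\xi|=1$, a contradiction. By symmetry at most one $c_i$ is nonzero, and so all of them vanish. As $p$ is prime, this means that $O$ is an orbit of $P$.

Thus $A$ permutes the three orbits of $P$, and it does so transitively. By the Frattini argument, so does $N_A(P)$. Hence some $3$-element $g\in N_A(P)$ permutes them cyclically. It centralizes $P$, since $3$ does not divide $p-1$. Then $\langle P,g\rangle$ is cyclic and transitive, so it is regular.
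\end{proof}

\end{document}
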